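\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Null controllability for strongly coupled systems]{Null controllability for strongly coupled parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 93B05; Secondary: 35K40, 93B07, 74F05.}
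\keywords{Null controllability, cross-diffusion, clamped thermoelastic plate, bidomain model, Carleman estimate.}

\begin{document}

\begin{abstract}
We study the interior controllability of linear parabolic systems coupled in their principal part. We show that a cross-diffusion system with time-independent coefficients is null controllable in any positive time from any nonempty open set, provided that its diffusion matrix is continuous and normally elliptic, or bounded and uniformly positive. Nothing is assumed about the Jordan structure of this matrix. Under a local cascade condition, one scalar control suffices if and only if the Fattorini--Hautus test holds. We also control, with one localized input, the clamped thermoelastic plate and the linear bidomain model with unequal anisotropy ratios. The proof combines a stationary Carleman estimate, in which a regularity estimate absorbs the contribution of the boundary, with a maximum principle in the spectral parameter.
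\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and let $N,n\ge1$ be integers. In what follows, $\Omega\subset\mathbb R^N$ is a bounded connected open set with boundary $\Gamma$ of class $C^\infty$ and outer normal $\nu$, and $\omega$ is a nonempty open subset of $\Omega$. We write $E_T=(0,T)\times E$ for $E\subset\overline\Omega$. We consider the cross-diffusion system
\begin{equation}\label{cross}
\left\{\begin{aligned}
&\partial_t y-\Delta(Dy)+\textstyle\sum_{i=1}^N\partial_i(K_iy)+My=1_\omega Bv &&\text{in }\Omega_T,\\
&y=0\quad\text{or}\quad \partial_\nu(Dy)-\textstyle\sum_{i=1}^N\nu_iK_iy=0 &&\text{on }\Gamma_T,\\
&y|_{t=0}=y_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $y$ takes values in $\mathbb R^n$, $v$ is the control, $B$ is a constant matrix, and $D,K_i,M\in L^\infty(\Omega;\mathbb R^{n\times n})$. Parabolicity is ensured by either of the following conditions:
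\begin{itemize}
\item[(D1)] $D$ is continuous on $\overline\Omega$, and the eigenvalues of each $D(x)$ have positive real parts;
\item[(D2)] $D(x)\xi\cdot\xi\ge c|\xi|^2$ for some $c>0$, a.e.\ $x\in\Omega$ and all $\xi\in\mathbb R^n$.
\end{itemize}
System \eqref{cross} contains the linearizations at a steady state of population models such as \cite{SKT}. For Lipschitz $D$, the choice $K_i=\partial_iD$ gives the divergence form $\partial_ty-\dv(D\nabla y)$.

Our purpose is to prove that \eqref{cross} is null controllable, with no further assumption if $B=I$, and under a local condition if there is a single control.

For diagonal diffusion matrices, null controllability with $B=I$ follows by adding up the scalar Carleman estimates of \cite{FI}. Much work has then gone into reducing the number of controls, see \cite{DL,GT,Gu} and the survey \cite{ABGT}. When $D$ is not diagonalizable, even the case $B=I$ is delicate, because the coupling terms are of second order. Fern\'andez-Cara, Gonz\'alez-Burgos and de Teresa \cite{FGT} treated constant matrices $D$ whose Jordan blocks have size at most four, with bounded potentials, and left larger blocks open. Lissy and Zuazua \cite{LZ} removed this restriction when all the matrices are constant, by expanding the solution on the eigenfunctions of the Laplacian. Rank conditions have since been obtained for measurable control sets \cite{CL} and for time-dependent coupled heat equations \cite{ALL}. Systems with analytic coefficients in analytic domains are covered by \cite{EMZ}. To our knowledge, the problem was open for a general non-analytic matrix $D(x)$, and also for constant $D$ with large Jordan blocks and a bounded potential $M(x)$.

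Two other models present the same obstacle. The first one is the clamped thermoelastic plate ($N=2$, $\kappa\in\mathbb R\setminus\{0\}$, $\gamma>0$):
\begin{equation}\label{plate}
\left\{\begin{aligned}
&\partial_t^2w+\Delta^2w+\kappa\Delta\theta=1_\omega v_1&&\text{in }\Omega_T,\\
&\partial_t\theta-\gamma\Delta\theta-\kappa\Delta\partial_tw=1_\omega v_2&&\text{in }\Omega_T,\\
&w=\partial_\nu w=\theta=0&&\text{on }\Gamma_T.
\end{aligned}\right.
\end{equation}
Thermoelastic plates are known to be null controllable with one control when $\omega=\Omega$ \cite{AL,LT1}. Localized controls were obtained in \cite{BN,Mi1} for hinged plates, where the system splits along the Dirichlet eigenfunctions. No such splitting exists for \eqref{plate}. The second model is the linear bidomain system of cardiac electrophysiology with an extracellular stimulus:
\begin{equation}\label{bido}
\left\{\begin{aligned}
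&\partial_ty-\dv(\sigma_{\rm i}\nabla u_{\rm i})=0,\qquad y=u_{\rm i}-u_{\rm e}&&\text{in }\Omega_T,\\
&\partial_ty+\dv(\sigma_{\rm e}\nabla u_{\rm e})=1_\omega v&&\text{in }\Omega_T,\\
&\sigma_{\rm i}\nabla u_{\rm i}\cdot\nu=\sigma_{\rm e}\nabla u_{\rm e}\cdot\nu=0&&\text{on }\Gamma_T.
\end{aligned}\right.
\end{equation}
Here $\sigma_{\rm i},\sigma_{\rm e}$ are smooth, symmetric and positive definite matrices on $\overline\Omega$. Controllability was studied in \cite{BC} for proportional conductivities. We know of no result with a control in an arbitrary open set for \eqref{plate}, or for \eqref{bido} with general conductivities.

All three problems are solved by one argument, which has the following features:
\begin{itemize}
\item the matrix $D$ may have Jordan blocks of any size, eigenvalues that cross, and, under (D2), discontinuities;
\item the boundary conditions enter only through wellposedness and an $H^2$ regularity estimate;
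\item one scalar control suffices for \eqref{plate} and \eqref{bido}, and for \eqref{cross} under a local cascade condition and the Fattorini--Hautus test;
\item the controls are bounded in time, with cost at most $\e^{C(1+T^{-2})}$.
\end{itemize}

Our starting point is an idea used by Chorfi, El Guermai, Khoutaibi and Maniar \cite{CGKM} for the heat equation with dynamic boundary conditions. Their Carleman estimate contains a term that is not observed. They compute it from the equation in terms of derivatives of the observation. The higher-order norms produced in this way are bounded by regularity estimates, with a weight that does not depend on $x$, and are then absorbed. Related arguments appear in \cite{CG,Gu}. We use both halves of this idea: regularity absorbs everything that comes from the boundary, and the equation supplies the unobserved components in a negative Sobolev space.

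The main difficulty is that we have no parabolic Carleman estimate into which the idea could be inserted. We therefore work with the stationary problem, where the time derivative becomes a matrix potential of size $|\mu|$. A Carleman parameter of order $|\mu|^{2/3}$ absorbs such a potential, whatever its structure; this exponent is familiar from \cite{DZZ,Me}. It remains to return from frequency to time. The sufficient resolvent conditions of \cite{DM} do not apply, since our operators need not be normal and our constants grow exponentially. We prove instead a criterion based on local holomorphic left inverses (Lemma \ref{crit}).

In Section \ref{s2}, we place the three systems in a common framework. Section \ref{s3} contains the Carleman estimate and Section \ref{s4} the observability inequality. The controllability theorems are stated and proved in Section \ref{s5}.

\section{Wellposedness and regularity of the solutions}\label{s2}

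\subsection{Notations}
All Hilbert spaces are complex. Our systems have real coefficients, so real controls are obtained by taking real parts. We set $\jb\mu=(1+|\mu|^2)^{1/2}$, and $B(\mu,r)$ is the open disc in $\mathbb C$. The space $H^{-m}(O)$ is the dual of $H^m_0(O)$, and $L^2_0(O)$ consists of the functions of $L^2(O)$ with zero mean. Domains of operators carry the graph norm.

Let $X,Y$ be Hilbert spaces, $\A$ a closed operator on $X$, and $\CC\in\mathcal L(X,Y)$. Each of our systems will be written as
\begin{equation}\label{abs}
y'+\A^*y=\CC^*v,\qquad y(0)=y_0\in X,
\end{equation}
and solved in the mild sense. For $\mu\in\mathbb C$, we define
\[
P(\mu):\Dom(\A)\to X\times Y,\qquad P(\mu)z=\big((\A-\mu)z,\CC z\big).
\]
The Fattorini--Hautus test \cite{Fa} is the condition
\begin{equation}\label{FH}\tag{FH}
P(\mu)\text{ is injective for every }\mu\in\mathbb C.
\end{equation}

\subsection{Regularity estimates}
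We shall only use the following two properties of $\A$.
\begin{itemize}
\item[(H1)] $-\A$ generates an analytic semigroup on $X$ and has compact resolvent.
\item[(H2)] There are a linear isometry $J:X\to L^2(\Omega)^k$, a linear map $U=(U_1,\dots,U_l):\Dom(\A)\to H^2(\Omega)^l$, and operators $L_j=\dv(\sigma_j\nabla\,\cdot)$, with $\sigma_j$ real, smooth, symmetric and positive definite on $\overline\Omega$, such that for all $z\in\Dom(\A)$,
\begin{equation}\label{reg}
\|Uz\|_{H^2(\Omega)}\le C\big(\|\A z\|_X+\|z\|_X\big),
\end{equation}
and, a.e.\ in $\Omega$ and for $1\le j\le l$,
\begin{equation}\label{ineq}
|Jz|\le C|Uz|,\qquad |L_jU_jz|\le C\big(|J\A z|+|Uz|+|\nabla Uz|\big).
\end{equation}
\end{itemize}

For system \eqref{cross}, we take $X=L^2(\Omega)^n$, $\CC z=B^\top z|_\omega$ and
\begin{equation}\label{A1}
\A z=-D^\top\Delta z-\textstyle\sum_iK_i^\top\partial_iz+M^\top z.
\end{equation}
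The domain consists of the $z\in H^2(\Omega)^n$ with $z=0$ on $\Gamma$, or with $\partial_\nu z=0$ on $\Gamma$, according to the boundary condition in \eqref{cross}. Then \eqref{abs} is the weak formulation of \eqref{cross}.

For system \eqref{plate}, we take $X=H^2_0(\Omega)\times L^2(\Omega)\times L^2(\Omega)$, normed so that $J(w,p,\theta)=(\Delta w,p,\theta)$ is an isometry, and
\begin{equation}\label{A2}
\A(w,p,\theta)=\big(-p,\ \Delta^2w+\kappa\Delta\theta,\ -\gamma\Delta\theta-\kappa\Delta p\big)
\end{equation}
with domain $(H^4\cap H^2_0)\times H^2_0\times(H^2\cap H^1_0)$. One has $\A^*=S\A S$, where $S=\operatorname{diag}(1,-1,1)$. Thus $(w,-\partial_tw,\theta)$ solves \eqref{abs}, with $\CC(w,p,\theta)=\theta|_\omega$ if $v_1=0$, and with $\CC(w,p,\theta)=-p|_\omega$ if $v_2=0$.

For system \eqref{bido}, solvability requires $\int_\omega v\dd x=0$, and the mean of $y$ is conserved. We take $X=L^2_0(\Omega)$ and $Y=L^2_0(\omega)$. Let $A_{\rm i},A_{\rm e}$ be the realizations in $X$ of $-\dv(\sigma_{\rm i}\nabla\,\cdot)$ and $-\dv(\sigma_{\rm e}\nabla\,\cdot)$ with their Neumann conditions, and let $\Pi$ be the orthogonal projection of $L^2(\omega)$ onto $Y$. We set (compare \cite{BCP})
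\begin{equation}\label{A3}
\A=\big(A_{\rm i}^{-1}+A_{\rm e}^{-1}\big)^{-1},\qquad \CC z=\Pi\big((A_{\rm e}^{-1}z)|_\omega\big).
\end{equation}
Eliminating $u_{\rm i}$ and $u_{\rm e}$ gives $\A^{-1}y'+y=A_{\rm e}^{-1}(1_\omega v)=\CC^*v$. Hence \eqref{bido} means that $\A^{-1}y$ solves \eqref{abs}.

\begin{proposition}\label{wp}
The operators \eqref{A1}, \eqref{A2} and \eqref{A3} satisfy \textup{(H1)} and \textup{(H2)}.
\end{proposition}

\begin{proof}
\emph{The operator \eqref{A1}.} Under (D1), the operator $-D^\top\Delta$ is parameter-elliptic of angle less than $\pi/2$. For $\zeta$ in a sector of half-angle larger than $\pi/2$ and $(\zeta,\xi')\ne0$, the decaying solutions of the half-line problem are $\exp(-x_N(\zeta D^{-\top}+|\xi'|^2)^{1/2})h$, $h\in\mathbb C^n$. The square root is invertible, so both boundary conditions satisfy the Lopatinskii--Shapiro condition. The generation property is then given by \cite[Theorem 8.2]{DHP}.

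Under (D2), the numerical range of $D^{-\top}$ lies in a sector $|\arg\zeta|\le\phi<\pi/2$, at a positive distance from $0$. Fix $\phi'\in(\pi/2,\pi-\phi)$. For $\zeta\neq0$ with $|\arg\zeta|\le\phi'$,
\[
\Big|\int_\Omega|\nabla z|^2\dd x+\zeta\int_\Omega D^{-\top}z\cdot\bar z\dd x\Big|\ge c\big(\|\nabla z\|_{L^2}^2+|\zeta|\,\|z\|_{L^2}^2\big).
\]
By the Lax--Milgram lemma and $H^2$ regularity for the Laplacian, $\zeta-D^\top\Delta$ has an inverse of norm at most $C/|\zeta|$. The lower-order terms have relative bound zero, so $-\A$ generates an analytic semigroup.

In both cases the domain embeds compactly in $X$, and (H2) holds with $J=U=I$ and $L_j=\Delta$, since $D^{-1}$ is bounded.

\emph{The operator \eqref{A2}.} Analyticity is proved in \cite{LT2,LR}, and the domain embeds compactly in $X$. Take $U=J$. Then \eqref{reg} follows from the description of the domain, and
\begin{equation}\label{plateD}
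J\A z=-D_0\Delta Uz,\qquad D_0=\begin{pmatrix}0&1&0\\-1&0&-\kappa\\0&\kappa&\gamma\end{pmatrix}.
\end{equation}
Since $\det D_0=\gamma\neq0$, \eqref{ineq} holds with $L_j=\Delta$.

\emph{The operator \eqref{A3}.} Its inverse is compact, self-adjoint and positive, whence (H1). Let $J$ be the inclusion, let $c(z)$ be the mean of $A_{\rm e}^{-1}\A z$ over $\omega$, and set
\[
U_1z=A_{\rm i}^{-1}\A z+c(z),\qquad U_2z=-A_{\rm e}^{-1}\A z+c(z).
\]
Elliptic regularity gives \eqref{reg}. Moreover, $U_1z-U_2z=z$ and $-\dv(\sigma_{\rm i}\nabla U_1z)=\dv(\sigma_{\rm e}\nabla U_2z)=\A z$, which gives \eqref{ineq}.
\end{proof}

\section{The Carleman estimate}\label{s3}

We now prove a weighted estimate for $\A$ that contains no spectral parameter. It rests on two classical results.

\begin{lemma}[see \cite{FI} and {\cite[Lemma 2.68]{Co}}]\label{eta}
Given a ball $\omega_1\Subset\Omega$, there is $\eta\in C^\infty(\overline\Omega)$ such that $\eta>0$ in $\Omega$, $\eta=0$ on $\Gamma$, and $\nabla\eta\ne0$ on $\overline\Omega\setminus\omega_1$.
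\end{lemma}

\begin{lemma}[see {\cite[Chapter VIII]{Ho}} and {\cite[Section 3]{LL}}]\label{horm}
Let $O\subset\mathbb R^N$ be bounded and open. Let $\eta$ and the symmetric positive definite matrix $\sigma$ be real and smooth near $\overline O$, with $\nabla\eta\ne0$ on $\overline O$. If $\lambda$ is large enough and $\psi=\e^{\lambda\eta}-1$, then there are $C,s_0$ such that
\[
s^{3/2}\|\e^{s\psi}u\|_{L^2(O)}+s^{1/2}\|\e^{s\psi}\nabla u\|_{L^2(O)}\le C\|\e^{s\psi}\dv(\sigma\nabla u)\|_{L^2(O)}
\]
for all $s\ge s_0$ and all $u\in H^2(O)$ with compact support.
\end{lemma}

Assume (H2), and fix concentric balls $\omega_1\Subset\omega_2\Subset\omega_3\Subset\omega_0\Subset\Omega$. Take $\eta$ from Lemma \ref{eta}, and extend $\eta$ and the $\sigma_j$ smoothly to $\mathbb R^N$. Since $\partial_\nu\eta<0$ on $\Gamma$, there is a bounded open set $G\supset\overline\Omega$ such that $\eta\le0$ on $G\setminus\Omega$, $\nabla\eta\ne0$ on $\overline G\setminus\omega_1$, and the $\sigma_j$ are positive definite on $\overline G$. Fix $\lambda$ so that Lemma \ref{horm} applies to every $\sigma_j$ in $O=G\setminus\overline{\omega_1}$. The weight $\psi=\e^{\lambda\eta}-1$ satisfies
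\begin{equation}\label{sign}
\psi\ge0\ \text{ in }\Omega,\qquad\psi\le0\ \text{ in }G\setminus\Omega.
\end{equation}
For $s\ge0$, the formula $\|z\|_s=\|\e^{s\psi}Jz\|_{L^2(\Omega)}$ defines a Hilbert norm on $X$, and
\begin{equation}\label{equiv}
\|z\|_X\le\|z\|_s\le\e^{Cs}\|z\|_X.
\end{equation}

\begin{lemma}[Carleman estimate]\label{carl}
Assume \textup{(H2)} and let $m\ge0$ be an integer. There exist $C_1,s_1\ge1$ such that
\begin{equation}\label{Car}
\|z\|_s\le C_1s^{-3/2}\|\A z\|_s+\e^{C_1s}\|Uz\|_{H^{-m}(\omega_0)}
\end{equation}
for all $z\in\Dom(\A)$ and $s\ge s_1$.
\end{lemma}

\begin{remark}\label{uc}
The estimate implies unique continuation: if $\A z=\mu z$ and $Uz=0$ in some ball, then $z=0$. It suffices to choose $\omega_0$ inside this ball and $s$ with $C_1s^{-3/2}|\mu|<1$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{carl}]
Below, $C$ does not depend on $s\geq1$, and norms without subscript are those of $L^2(\Omega)$. We put
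\[
I(u)=s^{3/2}\|\e^{s\psi}u\|+s^{1/2}\|\e^{s\psi}\nabla u\|.
\]

\noindent\textbf{Step 1. Extension across the boundary.}
Let $L$ be one of the $L_j$, and let $u\in H^2(\Omega)$. No boundary condition is imposed on $u$. Choose an extension $\tilde u$ with compact support in $G$ and $\|\tilde u\|_{H^2(G)}\le C\|u\|_{H^2(\Omega)}$. By \eqref{sign},
\[
\|\e^{s\psi}L\tilde u\|_{L^2(G\setminus\Omega)}\le C\|u\|_{H^2(\Omega)}.
\]
Let $\chi\in C_c^\infty(\omega_2)$ equal $1$ near $\overline{\omega_1}$. We apply Lemma \ref{horm} to $(1-\chi)\tilde u$. The commutator $[L,\chi]$ is of first order and is supported in $\omega_2$, so that, for large $s$,
\begin{equation}\label{c1}
\begin{aligned}
I(u)\le{}& C\big(\|\e^{s\psi}Lu\|+\|u\|_{H^2(\Omega)}\big)\\
&+C\big(s^{3/2}\|\e^{s\psi}u\|_{L^2(\omega_2)}+s^{1/2}\|\e^{s\psi}\nabla u\|_{L^2(\omega_2)}\big).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2. Estimating the local terms.}
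Let $\chi_1\in C_c^\infty(\omega_3;[0,1])$ equal $1$ on $\omega_2$. Multiply $Lu$ by $\chi_1^2\e^{2s\psi}\bar u$ and integrate by parts. Since $|\nabla(\chi_1^2\e^{2s\psi})|\le Cs\chi_1\e^{2s\psi}$, Young's inequality yields
\[
\|\chi_1\e^{s\psi}\nabla u\|\le C\big(s\|\e^{s\psi}u\|_{L^2(\omega_3)}+s^{-1}\|\e^{s\psi}Lu\|\big).
\]
The second line of \eqref{c1} is therefore at most $C(s^{3/2}\|h\|+\|\e^{s\psi}Lu\|)$, where $h=\chi_2\e^{s\psi}u$ and $\chi_2\in C_c^\infty(\omega_0)$ equals $1$ on $\omega_3$. By Plancherel's theorem, for every $\varepsilon>0$,
\[
\|h\|\le\frac\varepsilon s\|h\|_{H^1(\mathbb R^N)}+\Big(\frac s\varepsilon\Big)^m\|h\|_{H^{-m}(\mathbb R^N)}.
\]
We have $s^{1/2}\|h\|_{H^1}\le CI(u)$ and $\|h\|_{H^{-m}}\le\e^{Cs}\|u\|_{H^{-m}(\omega_0)}$. Fixing $\varepsilon$ small, we obtain
\begin{equation}\label{c2}
I(u)\le C\big(\|\e^{s\psi}Lu\|+\|u\|_{H^2(\Omega)}\big)+\e^{Cs}\|u\|_{H^{-m}(\omega_0)}.
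\end{equation}

\noindent\textbf{Step 3. Absorbing the contribution of the boundary.}
We apply \eqref{c2} to $U_jz$ and $L_j$, and sum over $j$. By \eqref{ineq},
\[
\sum_j\|\e^{s\psi}L_jU_jz\|\le C\|\A z\|_s+Cs^{-1/2}I(Uz),\qquad\|z\|_s\le Cs^{-3/2}I(Uz).
\]
The $H^2$ norm in \eqref{c2} carries neither a weight nor a power of $s$. The regularity estimate \eqref{reg} and \eqref{equiv} thus give
\[
\|Uz\|_{H^2(\Omega)}\le C\big(\|\A z\|_s+\|z\|_s\big)\le C\|\A z\|_s+Cs^{-3/2}I(Uz).
\]
For large $s$, the terms containing $I(Uz)$ are absorbed by the left-hand side. We get $I(Uz)\le C\|\A z\|_s+\e^{Cs}\|Uz\|_{H^{-m}(\omega_0)}$, and \eqref{Car} follows.
\end{proof}

\section{The observability inequality}\label{s4}

We first show how to pass from stationary estimates to the evolution problem. This part is abstract and does not use (H2).

\begin{lemma}\label{crit}
Let $-\A$ generate an analytic semigroup on $X$, let $\CC\in\mathcal L(X,Y)$, $\alpha\in(0,1)$ and $\beta=\alpha/(1-\alpha)$. Suppose that there are $\delta\in(0,1/8]$ and $c\ge1$ with the following property. For each $\mu_0\in\mathbb C$, there is a holomorphic map $F:B(\mu_0,2\delta\jb{\mu_0})\to\mathcal L(X\times Y,X)$ such that
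\begin{equation}\label{left}
F(\mu)P(\mu)z=z\quad\text{for all }z\in\Dom(\A),\qquad\|F(\mu)\|\le\e^{c\jb{\mu_0}^\alpha}.
\end{equation}
Then there is $C>0$ such that, for all $T\in(0,1]$ and $u\in X$,
\[
\|\e^{-T\A}u\|_X\le\e^{CT^{-\beta}}\int_0^T\|\CC\e^{-t\A}u\|_Y\dd t.
\]
\end{lemma}

\begin{proof}
Adding a constant to $\A$ changes only the constants in the hypothesis and in the conclusion. We may thus assume that the semigroup is bounded and that, for some integer $\ell\ge1$,
\begin{equation}\label{sect}
\|(\A-\mu)^{-1}\|\le C\jb\mu^{-1}\qquad\text{for }\mu\notin\Sigma:=\{|\im\mu|<\ell\re\mu\}.
\end{equation}
The map $(f,g)\mapsto\A^{-1}\big(f+\mu F(\mu)(f,g)\big)$ is again a left inverse of $P(\mu)$, and it is holomorphic with values in $\mathcal L(X\times Y,\Dom(\A))$. We replace $F$ by this map. After increasing $c$, we then also have
\begin{equation}\label{proj}
\|I-P(\mu)F(\mu)\|\le\e^{c\jb{\mu_0}^\alpha}\qquad\text{on }B(\mu_0,2\delta\jb{\mu_0}).
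\end{equation}

Fix $T\in(0,1]$, $u\in X$ and an integer $R\ge2/T$. The constants below do not depend on them. Set
\[
z(t)=\e^{-t\A}u,\qquad f=z(T/2),\qquad\mathcal O=\int_0^T\|\CC z(t)\|\dd t,\qquad E=\mathcal O+\e^{-RT/2}\|u\|,
\]
and consider the function
\[
q(\mu)=\inf_{\zeta\in\Dom(\A)}\|(f,0)-P(\mu)\zeta\|_{X\times Y},\qquad\mu\in\mathbb C.
\]
It is upper semicontinuous and bounded by $\|f\|$.

\medskip
\noindent\textbf{Step 1. Estimating $q$ far from the imaginary axis.}
For $0\le a\le b$, the integral $\zeta_{a,b}=\int_a^b\e^{(t-T/2)\mu}z(t)\dd t$ belongs to $\Dom(\A)$, and
\[
(\A-\mu)\zeta_{a,b}=\e^{(a-T/2)\mu}z(a)-\e^{(b-T/2)\mu}z(b).
\]
If $\re\mu\ge R$, we take $\zeta=-\zeta_{0,T/2}$, so that $(\A-\mu)\zeta=f-\e^{-T\mu/2}u$. If $\re\mu\le-R$, we take $\zeta=\zeta_{T/2,T}$, so that $(\A-\mu)\zeta=f-\e^{T\mu/2}z(T)$. In both cases $\|\CC\zeta\|\le\mathcal O$. Hence
\begin{equation}\label{far}
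q(\mu)\le CE\qquad\text{if }|\re\mu|\ge R.
\end{equation}

\noindent\textbf{Step 2. A maximum principle.}
On each disc $B(\mu_0,2\delta\jb{\mu_0})$, the function $S(\mu)=(I-P(\mu)F(\mu))(f,0)$ is holomorphic. Since $I-PF$ vanishes on the range of $P$, \eqref{proj} gives
\begin{equation}\label{qS}
q(\mu)\le\|S(\mu)\|\le\e^{c\jb{\mu_0}^\alpha}q(\mu).
\end{equation}
Thus $\log q$ is subharmonic up to an error $c\jb{\mu_0}^\alpha$. We compensate for this error with a weight. Define
\[
\Phi(\mu)=\jb\mu^\alpha+R^{\alpha-2}\re(\mu^2),\qquad\mathcal S=\{\mu:|\re\mu|\le2R+|\im\mu|/2\}.
\]
For $\mu\in\mathcal S$ and $\tau=|\im\mu|/R$, we have $\jb\mu\le R(3+2\tau)$ and $\re(\mu^2)\le R^2(8-\tau^2/2)$. Therefore
\[
\Phi(\mu)\le R^\alpha(11+2\tau-\tau^2/2)\le13R^\alpha,
\]
and $\Phi\to-\infty$ at infinity in $\mathcal S$. Moreover, $\re(\mu^2)$ is harmonic, so
\[
\Delta\Phi=2\alpha\jb\mu^{\alpha-4}\big(1+\tfrac\alpha2|\mu|^2\big)\ge\alpha^2\jb\mu^{\alpha-2}.
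\]
Let $\mathcal M$ denote the mean over the circle of centre $\mu_0$ and radius $r=\delta\jb{\mu_0}$. Inside this circle $\jb\mu\le2\jb{\mu_0}$, and consequently
\begin{equation}\label{gain}
\mathcal M\Phi\ge\Phi(\mu_0)+\frac{r^2}4\cdot\frac{\alpha^2}4\jb{\mu_0}^{\alpha-2}=\Phi(\mu_0)+\frac{\alpha^2\delta^2}{16}\jb{\mu_0}^\alpha.
\end{equation}

Let $c_1=17c/(\alpha\delta)^2$ and $W=\log q+c_1\Phi$. If $q$ vanishes identically on $\mathcal S$, then \eqref{near} below is trivial. Otherwise $W$ attains a finite maximum over $\mathcal S$ at some point $\mu_0$. Suppose that $|\re\mu_0|\le R$. Then $r\le(2R+|\im\mu_0|)/8$, which implies $R+r\le2R+(|\im\mu_0|-r)/2$. So the circle lies in $\mathcal S$. Using the subharmonicity of $\log\|S\|$, \eqref{qS} and \eqref{gain}, we find
\begin{align*}
\log q(\mu_0)&\le\mathcal M\log\|S\|\le c\jb{\mu_0}^\alpha+\mathcal M\log q\\
&\le c\jb{\mu_0}^\alpha+W(\mu_0)-c_1\mathcal M\Phi\le\log q(\mu_0)-\frac c{16}\jb{\mu_0}^\alpha,
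\end{align*}
a contradiction. Hence $|\re\mu_0|>R$, and \eqref{far} gives $W\le\log(CE)+13c_1R^\alpha$ on $\mathcal S$. The rectangle
\[
Q=\{0\le\re\mu\le R,\ |\im\mu|\le\ell R\}
\]
is contained in $\mathcal S$, and $\Phi\ge-\ell^2R^\alpha$ on $Q$. We conclude that
\begin{equation}\label{near}
q(\mu)\le\e^{CR^\alpha}E\qquad\text{for }\mu\in Q.
\end{equation}

\noindent\textbf{Step 3. Returning to the time variable.}
Fix an integer $p\ge1/\delta$, and divide $Q$ into closed squares $Q_j$ of side $1/p$. There are at most $CR^2$ of them. Let $F_j$ and $S_j$ be the functions attached to the centre of $Q_j$; they are holomorphic near $Q_j$. Put $\zeta_j(\mu)=F_j(\mu)(f,0)$, so that $S_j=(f,0)-P\zeta_j$. By \eqref{left}, \eqref{qS} and \eqref{near},
\begin{equation}\label{b1}
\|\zeta_j\|\le\e^{CR^\alpha}\|u\|,\qquad\|S_j\|\le\e^{CR^\alpha}E\qquad\text{on }Q_j.
\end{equation}
On $Q_j\cap Q_k$, we have $\zeta_j-\zeta_k=F_jS_k$. On $Q_j\setminus\Sigma$, the vector $(\A-\mu)^{-1}f-\zeta_j$ is the image under $(\A-\mu)^{-1}$ of the first component of $S_j$. Therefore
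\begin{equation}\label{b2}
\begin{aligned}
\|\zeta_j-\zeta_k\|&\le\e^{CR^\alpha}E&&\text{on }Q_j\cap Q_k,\\
\|(\A-\mu)^{-1}f-\zeta_j\|&\le\e^{CR^\alpha}E&&\text{on }Q_j\setminus\Sigma.
\end{aligned}
\end{equation}

The boundary of $Q\cup\Sigma$ consists of the left, top and bottom sides of $Q$, whose union we call $\Upsilon$, and of two half-lines. With the appropriate orientation,
\[
z(T)=\e^{-T\A/2}f=\frac1{2\pi\mathrm i}\int_{\partial(Q\cup\Sigma)}\e^{-T\mu/2}(\A-\mu)^{-1}f\dd\mu.
\]
By \eqref{sect} and $RT\ge2$, the half-lines contribute at most $C\e^{-RT/2}\|u\|$. On $\Upsilon$, we replace $(\A-\mu)^{-1}f$ by the relevant $\zeta_j$. Since $|\e^{-T\mu/2}|\le1$ on $Q$, the error is at most $CR\e^{CR^\alpha}E$ by \eqref{b2}. Next, Cauchy's theorem gives
\[
\sum_j\int_{\partial Q_j}\e^{-T\mu/2}\zeta_j(\mu)\dd\mu=0.
\]
In this sum, the interior edges contribute at most $CR^2\e^{CR^\alpha}E$ by \eqref{b2}. The right side of $Q$ contributes at most $CR\e^{CR^\alpha}\e^{-RT/2}\|u\|$ by \eqref{b1}. The remaining edges form $\Upsilon$, so the integral over $\Upsilon$ is bounded by the sum of these two quantities. Altogether, for some $c_2\ge1$,
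\begin{equation}\label{one}
\|z(T)\|\le\e^{c_2R^\alpha}\big(\mathcal O+\e^{-RT/2}\|u\|\big).
\end{equation}

\noindent\textbf{Step 4. Removing the remainder.}
We use the telescoping argument of Miller \cite{Mi2}. Take $R=\lceil(4c_2/T)^{1/(1-\alpha)}\rceil$ in \eqref{one}. Then $c_2R^\alpha\le RT/4$, $RT/4\ge T^{-\beta}$, and $c_2R^\alpha\le aT^{-\beta}$ for some $a>0$ independent of $T$. Hence
\[
\e^{-aT^{-\beta}}\|z(T)\|-\e^{-(a+1)T^{-\beta}}\|z(0)\|\le\int_0^T\|\CC z(t)\|\dd t.
\]
Let $\rho=(a/(a+1))^{1/\beta}$, $t_k=\rho^kT$ and $h_k=t_k-t_{k+1}$, so that $(a+1)h_k^{-\beta}=ah_{k+1}^{-\beta}$. The last inequality, applied on $(t_{k+1},t_k)$, reads
\[
\e^{-ah_k^{-\beta}}\|z(t_k)\|-\e^{-ah_{k+1}^{-\beta}}\|z(t_{k+1})\|\le\int_{t_{k+1}}^{t_k}\|\CC z(t)\|\dd t.
\]
Summing over $k\ge0$ gives the result, with $C=a(1-\rho)^{-\beta}$.
\end{proof}

The Carleman estimate involves all the components of $Uz$ in $\omega_0$. Our last assumption says that, at high frequencies, the equation determines them from the observation. Any finite loss of derivatives is allowed.
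\begin{itemize}
\item[(H3)] There are a ball $\omega_0\Subset\Omega$, an integer $m\ge0$, a number $R_0\ge1$, and a holomorphic map $\mathcal R:\{|\mu|>R_0\}\to\mathcal L(X\times Y,H^{-m}(\omega_0)^l)$, bounded by a polynomial in $|\mu|$, such that
\[
(Uz)|_{\omega_0}=\mathcal R(\mu)P(\mu)z\qquad\text{for all }z\in\Dom(\A),\ |\mu|>R_0.
\]
\end{itemize}

\begin{proposition}\label{obs}
Assume \textup{(H1)--(H3)} and \eqref{FH}. There is $C>0$ such that, for all $T\in(0,1]$ and $u\in X$,
\[
\|\e^{-T\A}u\|_X\le\e^{C/T^2}\int_0^T\|\CC\e^{-t\A}u\|_Y\dd t.
\]
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{crit} with $\alpha=2/3$, which gives $\beta=2$.

\emph{High frequencies.} Let $|\mu_0|\ge2R_0+2$, $R=2|\mu_0|$ and $s=\max\{s_1,(4C_1R)^{2/3}\}$. Equip $X\times H^{-m}(\omega_0)^l$ with the Hilbert norm
\[
\mathcal N(f,h)=\big(C_1^2s^{-3}\|f\|_s^2+\e^{2C_1s}\|h\|_{H^{-m}}^2\big)^{1/2}.
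\]
By \eqref{Car}, the linear map $(\A z,(Uz)|_{\omega_0})\mapsto z$ is well defined, and its norm from $\mathcal N$ to $\|\cdot\|_s$ is at most $\sqrt2$. Extend it by continuity to the closure of its domain, and by zero on the orthogonal complement. Call the extension $\Lambda$, and put $\Lambda_0f=\Lambda(f,0)$. For $|\mu|\le R$,
\[
\|\mu\Lambda_0f\|_s\le\sqrt2\,RC_1s^{-3/2}\|f\|_s\le\tfrac12\|f\|_s.
\]
For $z\in\Dom(\A)$, we have $z=\Lambda\big((\A-\mu)z,(Uz)|_{\omega_0}\big)+\mu\Lambda_0z$. By (H3), the operator
\[
F(\mu)(f,g)=(I-\mu\Lambda_0)^{-1}\Lambda\big(f,\mathcal R(\mu)(f,g)\big)
\]
is therefore a left inverse of $P(\mu)$. It is holomorphic in the annulus $R_0<|\mu|<R$, which contains $B(\mu_0,\jb{\mu_0}/4)$. By \eqref{equiv}, its norm is at most $\e^{Cs}\le\e^{C'\jb{\mu_0}^{2/3}}$.

\emph{Low frequencies.} Let $\mu_1\in\mathbb C$. The embedding $\Dom(\A)\subset X$ is compact, $P(\mu_1)$ is injective, and $\|z\|_{\Dom(\A)}\le C(\|P(\mu_1)z\|+\|z\|_X)$. By the usual contradiction argument, $P(\mu_1)$ is bounded from below. It thus has a left inverse $F_1\in\mathcal L(X\times Y,X)$. Then
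\[
F(\mu)=\big(I-(\mu-\mu_1)F_1(\cdot,0)\big)^{-1}F_1
\]
is a bounded holomorphic left inverse of $P(\mu)$ in a disc centred at $\mu_1$. Finitely many such discs cover $\{|\mu|\le2R_0+2\}$. A Lebesgue number of this covering provides $\delta$, and \eqref{left} holds for $|\mu_0|\le2R_0+2$ with a uniform constant $c$.
\end{proof}

\begin{remark}
The reduction of null controllability to \eqref{FH}, once all but finitely many directions are controlled, is a general principle; see \cite{Ol}. Here it is built into Lemma \ref{crit}, which also keeps track of the cost.
\end{remark}

\section{Null controllability}\label{s5}

We begin with the abstract system.

\begin{theorem}\label{gen}
Assume \textup{(H1)--(H3)}. If \eqref{FH} holds, there is $C>0$ such that, for every $T>0$ and $y_0\in X$, some control $v$ satisfying
\begin{equation}\label{cost}
\|v\|_{L^\infty(0,T;Y)}\le\e^{C(1+T^{-2})}\|y_0\|_X
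\end{equation}
drives the solution of \eqref{abs} to $y(T)=0$. If \eqref{FH} fails, \eqref{abs} is not null controllable in any time.
\end{theorem}

\begin{proof}
We may assume $T\le1$, since controls can be extended by zero. For $u\in X$,
\[
(u,y(T))_X=(\e^{-T\A}u,y_0)_X+\int_0^T\big(\CC\e^{-(T-t)\A}u,v(t)\big)_Y\dd t.
\]
By Proposition \ref{obs}, the linear form $\CC\e^{-(T-\cdot)\A}u\mapsto-(\e^{-T\A}u,y_0)_X$ is well defined on a subspace of $L^1(0,T;Y)$, with norm at most $\e^{C/T^2}\|y_0\|_X$. The Hahn--Banach theorem represents it by some $v\in L^\infty(0,T;Y)$ satisfying \eqref{cost}, and then $y(T)=0$. Conversely, if $P(\mu)u=0$ and $u\ne0$, then $(u,y(T))_X=\e^{-T\mu}(u,y_0)_X$ for every control.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $D,K_i,M\in L^\infty(\Omega;\mathbb R^{n\times n})$, with $D$ satisfying \textup{(D1)} or \textup{(D2)}. Let $\omega\subset\Omega$ be nonempty and open, and consider either boundary condition in \eqref{cross}.
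\begin{itemize}
\item[(i)] Let $B=I$. For every $T>0$ and $y_0\in L^2(\Omega)^n$, there is a control $v\in L^\infty(0,T;L^2(\omega)^n)$ satisfying \eqref{cost} such that $y(T)=0$.
\item[(ii)] Let $B=(1,0,\dots,0)^\top$. Write $D^{-1}=(a_{jk})$ and $MD^{-1}=(b_{jk})$. Suppose that, on the closure of some ball $\omega_0\Subset\omega$, the coefficients are smooth, the matrices $K_iD^{-1}$ are upper triangular, and
\begin{equation}\label{casc}
a_{jk}=b_{jk}=0\ \text{ for }j>k+1,\qquad a_{k+1,k}\ne0\ \text{ for }1\le k<n.
\end{equation}
Then the conclusion of \textup{(i)} holds with a scalar control if and only if no eigenfunction $z$ of the operator \eqref{A1} satisfies $z_1=0$ in $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Properties (H1) and (H2) are given by Proposition \ref{wp}.

In case (i), (H3) holds for any ball $\omega_0\Subset\omega$, with $m=0$ and $\mathcal R(\mu)(f,g)=g|_{\omega_0}$. The test \eqref{FH} follows from Remark \ref{uc}.

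In case (ii), let $f=(\A-\mu)z$ and multiply this equation by $D^{-\top}$. For $k<n$, its $k$-th row reads, in $\omega_0$,
\begin{equation}\label{rec}
\begin{aligned}
(\mu a_{k+1,k}-b_{k+1,k})z_{k+1}={}&-\Delta z_k-(D^{-\top}f)_k\\
&-\sum_{j\le k}\Big((\mu a_{jk}-b_{jk})z_j+\sum_i(K_iD^{-1})_{jk}\partial_iz_j\Big).
\end{aligned}
\end{equation}
For $|\mu|>R_0$ with $R_0$ large, the function $(\mu a_{k+1,k}-b_{k+1,k})^{-1}$ is holomorphic in $\mu$ and bounded in every $C^j(\overline{\omega_0})$. Starting from $z_1=\CC z$, formula \eqref{rec} expresses successively $z_{k+1}\in H^{-2k}(\omega_0)$ as a bounded linear function of $(f,\CC z)\in X\times Y$. These functions are holomorphic and polynomially bounded in $\mu$. Thus (H3) holds with $m=2n-2$. The condition in the statement is \eqref{FH}, and Theorem \ref{gen} applies.
\end{proof}

\begin{remark}
For $n=2$, condition \eqref{casc} only asks that the cross-diffusion coefficient $D_{21}$ does not vanish on $\overline{\omega_0}$. By \eqref{rec} and Remark \ref{uc}, the test holds at $\mu$ as soon as $\prod_k(\mu a_{k+1,k}-b_{k+1,k})$ is not identically zero in $\omega_0$. It is therefore automatic in each of the following cases:
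\begin{itemize}
\item none of the quotients $b_{k+1,k}/a_{k+1,k}$ is constant on a nonempty open subset of $\omega_0$;
\item $K_i=M=0$ and the boundary condition is of Dirichlet type, since $0$ is then not an eigenvalue.
\end{itemize}
It cannot be dropped: with $K_i=M=0$ and the no-flux condition, $\int_\Omega y_2\dd x$ is conserved.
\end{remark}

For the two other models, the test always holds.

\begin{theorem}\label{thplate}
Let $\omega\subset\Omega$ be nonempty and open, and let $T>0$. Every initial state of \eqref{plate} in $H^2_0(\Omega)\times L^2(\Omega)\times L^2(\Omega)$ can be driven to
\[
w(T)=\partial_tw(T)=\theta(T)=0
\]
by the heat source $v_2$ alone, and also by the force $v_1$ alone. The control satisfies \eqref{cost} with $Y=L^2(\omega)$.
\end{theorem}

\begin{proof}
Write $Uz=(u_1,u_2,u_3)$ and $J(\A-\mu)z=(f_1,f_2,f_3)$. By \eqref{plateD},
\begin{gather*}
-\Delta u_2=\mu u_1+f_1,\qquad\Delta u_1+\kappa\Delta u_3=\mu u_2+f_2,\\
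-\kappa\Delta u_2-\gamma\Delta u_3=\mu u_3+f_3.
\end{gather*}
Let $\mu\ne0$, and let $\omega_0\Subset\omega$ be a ball. If $u_3=\theta$ is observed, we compute in $\omega_0$
\[
u_1=\frac{\gamma\Delta u_3+\mu u_3+f_3-\kappa f_1}{\kappa\mu},\qquad u_2=\frac{\Delta u_1+\kappa\Delta u_3-f_2}\mu.
\]
If $u_2=p$ is observed, we compute
\[
u_1=-\frac{\Delta u_2+f_1}\mu,\qquad u_3=-\frac1\mu\Big(\kappa\Delta u_2+\frac\gamma\kappa(\mu u_2+f_2-\Delta u_1)+f_3\Big).
\]
In both cases (H3) holds with $m=4$. The same formulas and Remark \ref{uc} show that $P(\mu)$ is injective for $\mu\ne0$. Finally, $\A z=0$ implies successively $p=0$, $\theta=0$ and $w=0$. So \eqref{FH} holds, and we conclude by Proposition \ref{wp} and Theorem \ref{gen}.
\end{proof}

\begin{theorem}\label{thbido}
Let $\omega\subset\Omega$ be nonempty and open, and let $T>0$. For every initial potential $y_0\in L^2_0(\Omega)$, there is $v\in L^\infty(0,T;L^2_0(\omega))$ satisfying \eqref{cost} such that the solution of \eqref{bido} has $y(T)=0$.
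\end{theorem}

\begin{proof}
Let $f=(\A-\mu)z$ and $g=\CC z$. By the definitions of $\CC$ and $U$, we have in $\omega$
\[
U_2z=-\CC\A z=-\mu g-\CC f,\qquad U_1z=U_2z+z=U_2z-\dv(\sigma_{\rm e}\nabla g).
\]
These formulas hold for every $\mu\in\mathbb C$. They give (H3) with $m=2$ and, together with Remark \ref{uc}, the test \eqref{FH}. It remains to apply Theorem \ref{gen} to the initial state $\A^{-1}y_0$.
\end{proof}

\begin{remark}
The method requires coefficients that do not depend on time. In particular, Theorem \ref{main} answers the question of \cite{FGT} for potentials $M(x)$, but not for arbitrary bounded potentials $M(t,x)$. Also, we do not know whether the power $T^{-2}$ in \eqref{cost} is optimal in this generality; for the heat equation it can be replaced by $T^{-1}$.
\end{remark}

\end{document}
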